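\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint}

\def\rr{{\mathbb R}}
\def\bd{{\mathbb D}}
\def\E{{\mathscr E}}
\def\U{{\mathscr U_\infty}}
\def\PP{{\mathscr P}}
\def\Ch{{\mathbf{Ch}}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\aplip}{apLip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Heat flows of Dirichlet forms and the gradient flow of entropy: a short proof
\footnotetext{{\it Key words and phrases:} Dirichlet form, intrinsic distance, Newtonian property, gradient flow, Ricci curvature, Poincar\'e inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
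\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract}\quad
Consider a regular, strongly local Dirichlet form $\E$ on a compact space that, with the intrinsic distance, is doubling and has Ricci curvature bounded from below. We give a short proof of the theorem of Koskela and Zhou that, under a weak $(1,2)$-Poincar\'e inequality, three conditions are equivalent:

(i) the entropy has a unique gradient flow, namely the heat flow of $\E$;

(ii) the Newtonian property holds;

(iii) the length of the gradient is the pointwise Lipschitz constant.

One implicit Euler step and an entropy estimate for the transport between two balls replace the nonlinear flow of the Cheeger energy and Cheeger's theorem on upper gradients. No heat kernel estimates are needed. Without the Poincar\'e hypothesis, we show that (i) holds exactly when Lipschitz functions are dense in the domain of $\E$ and (ii) or (iii) holds. An example on the unit interval shows that density cannot be omitted.
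\end{minipage}
\end{center}

\section{Introduction}

The heat equation on $\rr^n$ is a gradient flow in two ways: for the Dirichlet energy in $L^2$ and, by Jordan, Kinderlehrer and Otto \cite{jko}, for the entropy in the $L^2$-Wasserstein space. The second description involves only a distance and a measure. Gigli, Kuwada and Ohta \cite{gko} carried it over to Alexandrov spaces. Ambrosio, Gigli and Savar\'e \cite{ags14} extended it to spaces with a lower Ricci curvature bound in the sense of Lott--Sturm--Villani \cite{lv09,s06}, where the Cheeger energy takes the place of the Dirichlet energy.

A regular, strongly local Dirichlet form $\E$ comes with a heat flow, a squared gradient $\Gamma$ and an intrinsic distance $d$, so one may ask whether the two descriptions still agree. Koskela and Zhou \cite[Theorem 5.2]{kz} answered this for compact doubling spaces with a lower Ricci curvature bound and a weak $(1,2)$-Poincar\'e inequality. They agree if and only if $\E$ has the Newtonian property, and if and only if $\Gamma(u,u)=(\aplip u)^2m$ for every $u$ in the domain $\bd$ of $\E$. This paper gives a short proof of that theorem; see Theorem \ref{main} below.

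The proof in \cite{kz} rests on Cheeger's identification of the minimal upper gradient \cite{c99}, Sturm's heat kernel estimates \cite{s96}, Gigli's uniqueness theorem \cite{g10}, and the identification in \cite{ags14} of the gradient flows of the entropy and of the Cheeger energy. The shortest route known to us combines \cite{c99} with the compact case of \cite{ags14}, as presented in \cite{ags13}. It still requires Cheeger's theorem, the calculus of relaxed gradients and a nonlinear heat flow. None of these results is used here.

One point in the statement needs care. We require the Poincar\'e inequality for all $u\in\bd$, which is its usual meaning and the one needed in \cite{s96}. In the arXiv version of \cite{kz} it is formulated for Lipschitz functions only, and it is left out of Theorem 5.2. \emph{Read in this literal way, the equivalence is false.} What is missing is exactly the density of Lipschitz functions in $\bd$. Theorem \ref{main} therefore also gives the sharp statement with no Poincar\'e hypothesis.

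In Section \ref{s2}, we show that the Newtonian property and the identity $\Gamma(u,u)=(\aplip u)^2m$, each together with density, are equivalent to the equality of $\E$ with the Cheeger energy $\Ch$; see Theorem \ref{t2}. For other characterizations of this equality see \cite[Theorem 3.14]{ags15} and \cite{ksz}. Cheeger's theorem is replaced by Lemma \ref{l22}, in which one ball is transported to another. Such transports were used in \cite{lv07,vr,r12} to prove Poincar\'e inequalities. We observe that at a Lebesgue point the entropy bound alone gives the sharp constant $1$.

In Section \ref{s3}, we compute the slope of the entropy in terms of $\Ch$; see Theorem \ref{t3}. The formula is due to \cite{ags14}, where the lower bound is obtained by running the nonlinear heat flow. We obtain it from a single step of the scheme of \cite{jko}. The density after this step is the exponential of a Kantorovich potential, as is well known in Euclidean domains \cite{sa}, and so it is already the Lipschitz approximation that we need. We have not found this argument, or that of Lemma \ref{l22}, in the literature on metric measure spaces.

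In Section \ref{s4}, we deduce the main theorem. The speed estimate there is Kuwada's lemma \cite{gko,ags14}, and the uniqueness argument is Gigli's \cite{g10}. Both are proved in full, in the simple form that a quadratic energy allows. Section \ref{s5} contains the counterexample.

Apart from standard facts on Dirichlet forms, doubling measures, optimal transport and convex functionals, which are stated where needed, the proof quotes only the Poincar\'e inequality of Rajala \cite{r12}. As in \cite{kz}, it serves only for the version without a Poincar\'e hypothesis.

We close with some {\it conventions}. The letter $C$ stands for a constant that may change at each occurrence. We write $\E(u)=\E(u,u)$, $\Gamma(u)=\Gamma(u,u)$, $\|\cdot\|_2=\|\cdot\|_{L^2(X,m)}$ and $u_B=\fint_Bu\,dm=m(B)^{-1}\int_Bu\,dm$. Balls are open.

\tableofcontents

\section{Dirichlet forms: $\Gamma(u,u)=(\aplip u)^2m$}\label{s2}

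This section compares the gradient structure of $\E$ with the length structure of its intrinsic distance. The result is Theorem \ref{t2}.

Throughout the paper, $X$ is a compact connected metrizable space, $m$ is a Borel probability measure with support $X$, and $\E$ is a regular, strongly local Dirichlet form on $L^2(X,m)$ with domain $\bd$; see \cite{fot}. We put $\E(u)=\infty$ for $u\notin\bd$, so that $\E$ is lower semicontinuous on $L^2$. The energy measures satisfy $\E(u,v)=\Gamma(u,v)(X)$, the Cauchy--Schwarz inequality and the chain rule. If $\Gamma(u)\ll m$, we write $\Gamma(u)=|\nabla u|^2m$. We always assume that the {\it intrinsic distance}
$$d(x,y)\equiv\sup\{u(x)-u(y):\ u\in\bd\cap\mathscr C(X),\ \Gamma(u)\le m\}$$
induces the topology of $X$. Then $(X,d)$ is geodesic \cite{s95}. We use two standard facts:
\begin{gather}
\Gamma(u)=\Gamma(v)\ \text{ on the set }\{u=v\},\ \text{ for }u,v\in\bd\cap\mathscr C(X);\label{loc}\\
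u\in\bd\ \text{ and }\ \Gamma(u)\le L^2m,\ \text{ for every $L$-Lipschitz function }u.\label{rad}
\end{gather}
For \eqref{loc} apply \cite[Theorem 4.3.8]{cf} to $u-v$. For distance functions \eqref{rad} is in \cite{s94}, and it passes to $u=\inf_i[u(x_i)+Ld(x_i,\cdot)]$, with $\{x_i\}$ dense, by \eqref{loc} and weak compactness; see \cite{flw}.

The {\it pointwise Lipschitz constant} and the {\it descending slope} of $u$ are
$$\lip u(x)\equiv\limsup_{y\to x}\frac{|u(x)-u(y)|}{d(x,y)},\qquad
|\nabla^-u|(x)\equiv\limsup_{y\to x}\frac{[u(x)-u(y)]_+}{d(x,y)}.$$
To define $\aplip u(x)$, restrict $y$ in the first formula to a Borel set $A$ having $x$ as a density point, and take the infimum over $A$. Clearly $\aplip$ is subadditive. Suppose that $m$ is {\it doubling}, that is, $m(B(x,2r))\le Cm(B(x,r))$ for all $x$ and $r$. Then $\dist(y,A)=o(d(x,y))$ for every such $A$, so $\aplip u=\lip u$ for $u$ in the space $\lip(X)$ of Lipschitz functions.

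A Borel function $g:X\to[0,\infty]$ is an {\it upper gradient} of $u$ if
$$|u(\gamma(0))-u(\gamma(1))|\le\int_\gamma g\,ds$$
for every Lipschitz curve $\gamma:[0,1]\to X$. For $u\in\lip(X)$, differentiating $u\circ\gamma$ shows that both $\lip u$ and $|\nabla^-u|$ are upper gradients.

\begin{defn}
The form $\E$ has the {\it Newtonian property} if every $u\in\lip(X)$ has an upper gradient equal to $|\nabla u|$ almost everywhere. It supports a {\it weak $(1,2)$-Poincar\'e inequality} if there are $C,\sigma\ge1$ such that, for all $u\in\bd$ and all balls $B=B(x,r)$,
\begin{equation}\label{PI}
\fint_B|u-u_B|\,dm\le Cr\left(\frac{\Gamma(u)(B(x,\sigma r))}{m(B(x,\sigma r))}\right)^{1/2}.
\end{equation}
\end{defn}

Let $\PP(X)$ be the set of Borel probability measures on $X$, with the $L^2$-Wasserstein distance $W_2$. It is compact, and $W_2$ metrizes weak convergence. The {\it entropy} is $\U(fm)\equiv\int_Xf\log f\,dm$, and $\U(\mu)\equiv\infty$ if $\mu\not\ll m$. It is nonnegative and lower semicontinuous, and we put $\PP^*(X)\equiv\{\U<\infty\}$. If $\nu\in\PP^*(X)$ is concentrated on $A$ and $h$ is bounded, then Jensen's inequality gives
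\begin{equation}\label{gibbs}
\int_Xh\,d\nu\le\U(\nu)+\log\int_Ae^h\,dm,
\end{equation}
with equality exactly when $\nu$ is proportional to $1_Ae^hm$.

\begin{defn}
The entropy is {\it weakly $\lambda$-displacement convex} if any $\mu_0,\mu_1\in\PP(X)$ are joined by a $W_2$-geodesic $\{\mu_t\}_{t\in[0,1]}$ along which
\begin{equation}\label{cd}
\U(\mu_t)\le(1-t)\U(\mu_0)+t\U(\mu_1)-\frac\lambda2t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
\end{defn}

Since $\lambda$ may be decreased, we always take $\lambda=-\kappa$ with $\kappa\ge0$. Finally, for $u\in L^2(X,m)$ we define the (one-sided) {\it Cheeger energy} as in \cite{ags14}:
$$\Ch(u)\equiv\inf\left\{\liminf_{n\to\infty}\int_X|\nabla^-u_n|^2\,dm:\ u_n\in\lip(X),\ \|u_n-u\|_2\to0\right\}.$$
We need only what is immediate from this definition: the infimum is attained, $\Ch$ is lower semicontinuous on $L^2$, and $\Ch(au+b)=a^2\Ch(u)$ for $a>0$ and $b\in\rr$.

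\begin{thm}\label{t2}
Suppose that $m$ is doubling and $\U$ is weakly $\lambda$-displacement convex. Then the following are equivalent:

(a) $\E=\Ch$;

(b) $\lip(X)$ is dense in $\bd$, and $\E$ has the Newtonian property;

(c) $\lip(X)$ is dense in $\bd$, and $\Gamma(u)=(\aplip u)^2m$ for all $u\in\bd$.

\noindent Moreover, (a) implies \eqref{PI}, and \eqref{PI} implies that $\lip(X)$ is dense in $\bd$.
\end{thm}

We prepare the proof with three lemmas. The first is a one-sided form of \cite[Theorem 2.1]{kz} and needs neither doubling nor curvature; compare \cite[Theorem 3.12]{ags15}.

\begin{lem}\label{l21}
If $u\in\lip(X)$, then $|\nabla u|\le|\nabla^-u|$ almost everywhere. Hence $\E\le\Ch$.
\end{lem}

\begin{proof}
For rational $L,r>0$, consider the closed set
$$A_{L,r}\equiv\{x:\ u(x)-u(y)\le Ld(x,y)\text{ for all }y\in B(x,2r)\}.$$
If $B$ is a ball of radius $r$, then $u$ is $L$-Lipschitz on $A_{L,r}\cap B$, so it agrees there with an $L$-Lipschitz function on $X$. By \eqref{loc} and \eqref{rad}, $|\nabla u|\le L$ almost everywhere on $A_{L,r}$. These sets cover $\{|\nabla^-u|<L\}$ as $r\to0$, which proves the first claim. The second follows from the lower semicontinuity of $\E$.
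\end{proof}

\begin{lem}\label{l22}
Under the assumptions of Theorem \ref{t2}, let $g\in L^\infty(X,m)$ be an upper gradient of an $L$-Lipschitz function $u$. Then $\lip u\le g$ almost everywhere.
\end{lem}

\begin{proof}
Fix a Lebesgue point $x$ of $g$, and numbers $\epsilon\in(0,1)$ and $k>0$. For $y\ne x$, put $r\equiv d(x,y)$ and $B\equiv B(x,4r)$. Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $m$ to $B(x,\epsilon r)$ and $B(y,\epsilon r)$, and let $\{\mu_t\}$ satisfy \eqref{cd}. Like every $W_2$-geodesic, $\mu_t$ is the law of $\gamma(t)$ for a random constant speed geodesic $\gamma:[0,1]\to X$; see \cite[Corollary 7.22]{v09}. Almost surely, $\gamma$ has length at most $(1+2\epsilon)r$ and stays in $B$. Averaging the upper gradient inequality over $\gamma$ gives
\begin{equation}\label{avg}
\frac{|u(x)-u(y)|}{r}\le2L\epsilon+(1+2\epsilon)\int_0^1\int_Xg\,d\mu_t\,dt.
\end{equation}
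By doubling and \eqref{cd}, we have $\U(\mu_t)+\log m(B)\le C_\epsilon$, with $C_\epsilon$ independent of $y$, $t$ and $k$. So \eqref{gibbs} yields
$$k\int_X|g-g(x)|\,d\mu_t\le C_\epsilon+\log\fint_Be^{k|g-g(x)|}\,dm.$$
The last term tends to $0$ as $y\to x$, because $g$ is essentially bounded and $x$ is a Lebesgue point. Thus \eqref{avg} gives
$$\lip u(x)\le2L\epsilon+(1+2\epsilon)\big(g(x)+C_\epsilon/k\big).$$
Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

The third lemma is the usual maximal function argument; see \cite[Section 3]{hk}.

\begin{lem}\label{l23}
If $m$ is doubling and \eqref{PI} holds, then $\lip(X)$ is dense in $\bd$, and
\begin{equation}\label{weak}
m(\{\aplip u>k\})\le Ck^{-2}\E(u)\quad\text{for all $u\in\bd$ and $k>0$}.
\end{equation}
\end{lem}

\begin{proof}
Put $M(x)^2\equiv\sup_{r>0}\Gamma(u)(B(x,r))/m(B(x,r))$, and let $A_k$ be the set of Lebesgue points of $u$ at which $M\le k$. The weak type maximal inequality gives $m(X\setminus A_k)\le Ck^{-2}\E(u)$. Summing \eqref{PI} over the balls of radii $2^{1-j}d(x,y)$, $j\ge0$, centered at two Lebesgue points $x$ and $y$, we get
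$$|u(x)-u(y)|\le Cd(x,y)[M(x)+M(y)].$$
So $u$ is $Ck$-Lipschitz on $A_k$, and $\aplip u\le Ck$ at the density points of $A_k$ that lie in $A_k$. This proves \eqref{weak}.

Now let $u\in\bd$ be continuous, and extend $u|_{A_k}$ to a $Ck$-Lipschitz function $u_k$ with $|u_k|\le\sup|u|$. Then $u_k\to u$ in $L^2$ and, by \eqref{loc} and \eqref{rad},
$$\E(u_k)\le\Gamma(u)(A_k)+Ck^2m(X\setminus A_k)\le C\E(u).$$
Hence $u_k\to u$ weakly in $\bd$, and $u$ lies in the closure of the subspace $\lip(X)$. Density follows because $\E$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If (c) holds and $u\in\lip(X)$, then the upper gradient $\lip u$ equals $|\nabla u|$ almost everywhere. This is (b).

If (b) holds, then \eqref{rad} and Lemma \ref{l22} give $|\nabla^-u|\le\lip u\le|\nabla u|$ almost everywhere for $u\in\lip(X)$. By density, $\Ch\le\E$, and Lemma \ref{l21} gives (a).

Assume (a), and let $u\in\bd$. Choose $u_n\in\lip(X)$ with $u_n\to u$ in $L^2$ and $\int_X|\nabla^-u_n|^2\,dm\to\E(u)$. By Lemma \ref{l21}, $\limsup_n\E(u_n)\le\E(u)$, so $u_n\to u$ in the Hilbert space $\bd$. Therefore $\lip(X)$ is dense, $\Gamma(u)\ll m$, and $|\nabla u_n|\to|\nabla u|$ in $L^2$. By Lemmas \ref{l21} and \ref{l22}, $|\nabla u_n|\le|\nabla^-u_n|=\lip u_n$ almost everywhere. The $L^2$-norms of these functions have the same limit, and hence
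\begin{equation}\label{conv}
\lip u_n\to|\nabla u|\quad\text{in }L^2.
\end{equation}

Next we check \eqref{PI}; this step is not needed if \eqref{PI} is assumed. By \cite[Theorem 1.2]{r12}, condition \eqref{cd} implies that
$$\int_{B(x,r)}|v-v_{B(x,r)}|\,dm\le8re^{\kappa r^2/3}\int_{B(x,2r)}g\,dm$$
for every continuous $v$ with upper gradient $g$. Take $v=u_n$ and $g=\lip u_n$, and use \eqref{conv}. Since $X$ is bounded and $m$ is doubling, we obtain \eqref{PI}.

Finally, by subadditivity and \eqref{weak},
$$|\aplip u-\lip u_n|\le\aplip(u-u_n)\to0\quad\text{in measure}.$$
With \eqref{conv}, this gives $\aplip u=|\nabla u|$ almost everywhere, and (c) follows. The last assertion of the theorem is contained in Lemma \ref{l23}.
\end{proof}

\section{The slope of the entropy}\label{s3}

Here we express the slope of $\U$ through $\Ch$. We assume that $\U$ is weakly $\lambda$-displacement convex. The Dirichlet form and the doubling property play no role.

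For $\mu\in\PP^*(X)$, the {\it slope} of the entropy is
$$S(\mu)\equiv|\nabla^-\U|(\mu)=\limsup_{\nu\to\mu}\frac{[\U(\mu)-\U(\nu)]_+}{W_2(\mu,\nu)},$$
and $S\equiv\infty$ outside $\PP^*(X)$. Letting $t\to0$ in \eqref{cd} shows that, when $S(\mu)<\infty$,
\begin{equation}\label{hwi}
\U(\mu)-\U(\nu)\le S(\mu)W_2(\mu,\nu)+\frac\kappa2W_2^2(\mu,\nu)\quad\text{for all }\nu\in\PP(X).
\end{equation}
Since $\U$ is lower semicontinuous, one can pass to the limit in $\mu$ in \eqref{hwi}. It follows that $S$ is lower semicontinuous.

We also record the strict convexity of the entropy. For $\mu=fm$ and $\nu=gm$ in $\PP^*(X)$,
\begin{equation}\label{strict}
\U\Big(\frac{\mu+\nu}2\Big)\le\frac{\U(\mu)+\U(\nu)}2-\frac18\big\|\sqrt f-\sqrt g\big\|_2^2.
\end{equation}
Indeed, $(s\log s)''\ge1/b$ for $0<s\le b$, and $(b-a)^2/b\ge(\sqrt b-\sqrt a)^2$ for $0\le a<b$.

Recall the Kantorovich duality \cite[Theorem 5.10]{v09}. For $\tau>0$ and $\phi\in\mathscr C(X)$, set
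$$Q_\tau\phi(x)\equiv\min_{y\in X}\Big[\phi(y)+\frac{d^2(x,y)}{2\tau}\Big].$$
Then
\begin{equation}\label{dual}
\frac{W_2^2(\mu,\nu)}{2\tau}=\max_{\phi\in\mathscr C(X)}\left[\int_XQ_\tau\phi\,d\mu-\int_X\phi\,d\nu\right].
\end{equation}
The maximum is attained in the compact convex set $K_\tau\subset\mathscr C(X)$ of $(\diam X/\tau)$-Lipschitz functions that vanish at a fixed point.

\begin{thm}\label{t3}
If $u\ge0$ and $\|u\|_2=1$, then $S^2(u^2m)=4\,\Ch(u)$.
\end{thm}

Each of the two inequalities comes from one lemma. The first is essentially \cite[Theorem 20.1]{v09}.

\begin{lem}\label{l31}
If $u\in\lip(X)$ is positive and $\|u\|_2=1$, then $S^2(u^2m)\le4\int_X|\nabla^-u|^2\,dm$.
\end{lem}

\begin{proof}
Put $\mu\equiv u^2m$, and let $L$ be the Lipschitz constant of $h\equiv\log u^2$. For $r>0$, set $h_r(x)\equiv\sup_{0<d(x,y)<r}[h(x)-h(y)]_+/d(x,y)$. Then, for all $x,y$,
$$h(x)-h(y)\le h_r(x)d(x,y)+\frac Lrd^2(x,y).$$
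Integrate this against an optimal coupling of $\mu$ and $\nu$. By \eqref{gibbs},
$$\U(\mu)-\U(\nu)\le\int_Xh\,d(\mu-\nu)\le\|h_r\|_{L^2(\mu)}W_2(\mu,\nu)+\frac LrW_2^2(\mu,\nu).$$
So $S(\mu)\le\|h_r\|_{L^2(\mu)}$. As $r\to0$, $h_r$ decreases to $|\nabla^-h|=2|\nabla^-u|/u$.
\end{proof}

The second lemma is the main step of the paper.

\begin{lem}\label{l32}
Let $S(\mu)<\infty$, $\tau>0$ and $\kappa\tau<1$. Let $\nu$ minimize $\U+W_2^2(\mu,\cdot)/(2\tau)$ over $\PP(X)$. Then $\nu=v^2m$ for a positive $v\in\lip(X)$, and
\begin{equation}\label{step}
2\big\||\nabla^-v|\big\|_2\le\frac{W_2(\mu,\nu)}\tau\le\frac{S(\mu)}{1-\kappa\tau}.
\end{equation}
\end{lem}

\begin{proof}
For $\eta\in\PP^*(X)$ and $\phi\in K_\tau$, set
$$\Lambda(\eta,\phi)\equiv\U(\eta)+\int_XQ_\tau\phi\,d\mu-\int_X\phi\,d\eta.$$
This function is convex in $\eta$, and it is concave and continuous in $\phi$ on the compact convex set $K_\tau$. Under these conditions, the minimax theorem \cite{fan} states that
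$$\inf_\eta\max_\phi\Lambda(\eta,\phi)=\max_\phi\inf_\eta\Lambda(\eta,\phi).$$
By \eqref{dual}, $\nu$ attains the infimum on the left. Let $\phi$ attain the maximum on the right. Then $(\nu,\phi)$ is a saddle point of $\Lambda$.

Since $\nu$ minimizes $\Lambda(\cdot,\phi)$, the equality case of \eqref{gibbs} gives $\nu=v^2m$ with $v=ce^{\phi/2}$ for a constant $c>0$. In particular, $v$ is positive and Lipschitz. Since $\phi$ maximizes $\Lambda(\nu,\cdot)$, it is optimal in \eqref{dual}. So, if $\pi$ is an optimal coupling of $\mu$ and $\nu$, then $y$ is a minimum point in the definition of $Q_\tau\phi(x)$ for $\pi$-almost every $(x,y)$. For such a pair and all $z\in X$,
$$\phi(y)-\phi(z)\le\frac{d^2(x,z)-d^2(x,y)}{2\tau},$$
and hence $|\nabla^-\phi|(y)\le d(x,y)/\tau$. Therefore
$$4\int_X|\nabla^-v|^2\,dm=\int_X|\nabla^-\phi|^2\,d\nu\le\frac{W_2^2(\mu,\nu)}{\tau^2}.$$

The second inequality in \eqref{step} is a case of \cite[Theorem 3.1.6]{ags08}; we recall the argument. Write $W\equiv W_2(\mu,\nu)$, and let $\{\mu_t\}$ be a geodesic from $\mu$ to $\nu$ satisfying \eqref{cd}. Comparing $\nu$ with $\mu_t$, we get
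$$(1-t^2)\frac{W^2}{2\tau}\le\U(\mu_t)-\U(\nu)\le(1-t)\Big[\U(\mu)-\U(\nu)+\frac\kappa2tW^2\Big].$$
Divide by $1-t$, let $t\to1$ and apply \eqref{hwi}. This gives $W^2/\tau\le S(\mu)W+\kappa W^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\mu\equiv u^2m$, and let $\{u_n\}$ attain the infimum defining $\Ch(u)$. Replacing $u_n$ by $\max\{u_n,1/n\}$ does not increase $|\nabla^-u_n|$, so we may take $u_n>0$, and then also $\|u_n\|_2=1$. Since $u_n^2m\to\mu$, Lemma \ref{l31} and the lower semicontinuity of $S$ give $S^2(\mu)\le4\,\Ch(u)$.

For the converse, assume that $S(\mu)<\infty$. Minimizers $\nu_\tau=v_\tau^2m$ as in Lemma \ref{l32} exist by compactness. They satisfy $\U(\nu_\tau)\le\U(\mu)$, and $\nu_\tau\to\mu$ as $\tau\to0$ by \eqref{step}. By \eqref{strict} and the lower semicontinuity of $\U$,
$$\limsup_{\tau\to0}\frac18\|v_\tau-u\|_2^2\le\U(\mu)-\liminf_{\tau\to0}\U\Big(\frac{\mu+\nu_\tau}2\Big)\le0.$$
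So $v_\tau\to u$ in $L^2$, and \eqref{step} gives $4\,\Ch(u)\le S^2(\mu)$.
\end{proof}

\section{Heat flow, gradient flow and $\Gamma(u,u)=(\aplip u)^2m$}\label{s4}

We now prove the main theorem. Let $\{T_t\}_{t\ge0}$ be the heat semigroup of $\E$, extended to $L^1$. As $T_t1=1$, the {\it heat flow} $T_t\mu\equiv(T_tf)m$ of $\mu=fm\in\PP(X)$ is a curve in $\PP(X)$.

Let $\{\mu_t\}_{t\ge0}\subset\PP^*(X)$ be absolutely continuous on bounded intervals, with metric derivative $|\dot\mu_t|$, and set
$$J_t(\mu_\cdot)\equiv\U(\mu_t)+\frac12\int_0^t|\dot\mu_r|^2\,dr+\frac12\int_0^tS^2(\mu_r)\,dr.$$

\begin{defn}
Such a curve is a {\it gradient flow} of $\U$ if $J_t(\mu_\cdot)=\U(\mu_0)$ for all $t\ge0$.
\end{defn}

The slope of any lower semicontinuous, geodesically $\lambda$-convex functional is an upper gradient \cite[Corollary 2.4.10]{ags08}. Under \eqref{cd}, every curve as above therefore satisfies
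\begin{equation}\label{chain}
\U(\mu_0)\le\U(\mu_t)+\int_0^tS(\mu_r)|\dot\mu_r|\,dr\le J_t(\mu_\cdot).
\end{equation}

\begin{thm}\label{main}
Suppose that $m$ is doubling and $\U$ is weakly $\lambda$-displacement convex for some $\lambda\in\rr$. If $\E$ supports a weak $(1,2)$-Poincar\'e inequality, then the following are equivalent:

(i) for each $\mu\in\PP^*(X)$, there is exactly one gradient flow of $\U$ starting from $\mu$, and it is $\{T_t\mu\}_{t\ge0}$;

(ii) $\E$ has the Newtonian property;

(iii) $\Gamma(u)=(\aplip u)^2m$ for all $u\in\bd$.

\noindent If no Poincar\'e inequality is assumed, then
$$(i)\iff(ii)\text{ and $\lip(X)$ is dense in }\bd\iff(iii)\text{ and $\lip(X)$ is dense in }\bd,$$
and (i) implies the Poincar\'e inequality \eqref{PI}.
\end{thm}

For $0\le f\in L^1$, define the {\it Fisher information} $F(f)\equiv4\E(\sqrt f)$. It is lower semicontinuous on $L^1$. If $f\in\bd$ lies between two positive constants, then the chain rule gives
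$$F(f)=\E(f,\log f)=\int_Xf^{-1}\,d\Gamma(f),$$
with the quasi-continuous version of $f$ in the last integral.

Moreover, $F$ is convex, because $\E(\sqrt{u^2+v^2})\le\E(u)+\E(v)$. To see this, let $p_t$ be the measure on $X\times X$ with $p_t(A\times B)=\int_AT_t1_B\,dm$. Then $\E(u)=\lim_{t\to0}\frac1{2t}\int|u(x)-u(y)|^2\,dp_t$, and the inequality follows from the triangle inequality in $\rr^2$.

The only information we need on the heat flow is the following form of Kuwada's lemma \cite[Proposition 3.7]{gko}, \cite[Lemma 6.1]{ags14}.

\begin{lem}\label{l41}
Let $\mu=fm\in\PP^*(X)$, $f_t\equiv T_tf$ and $H(t)\equiv\int_Xf_t\log f_t\,dm$. Then, for $0\le s<t$,
\begin{gather}
\int_s^tF(f_r)\,dr\le H(s)-H(t),\label{diss}\\
W_2^2(T_s\mu,T_t\mu)\le(t-s)[H(s)-H(t)].\label{speed}
\end{gather}
\end{lem}

\begin{proof}
First let $f$ lie between two positive constants, with any total mass. The same bounds hold for $f_r$. As a curve in $L^2$, $f_r$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Hence $H'(r)=-\E(f_r,\log f_r)=-F(f_r)$, and \eqref{diss} holds with equality.

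Fix $\phi\in\mathscr C(X)$. The function $Q_r\phi(x)$ is locally Lipschitz in $(r,x)\in(0,1]\times X$ and tends to $\phi$ uniformly as $r\to0$. If $y$ is a minimum point for $Q_r\phi(x)$, then $(r',z)\mapsto\phi(y)+d^2(z,y)/(2r')$ touches $Q_{r'}\phi(z)$ from above at $(r,x)$. Thus
$$|\nabla^-(-Q_r\phi)|(x)\le\frac{d(x,y)}r\qquad\text{and}\qquad\partial_rQ_r\phi(x)=-\frac{d^2(x,y)}{2r^2},$$
the latter wherever the derivative exists. By Lemma \ref{l21}, for almost every $r$ we have $\partial_rQ_r\phi\le-\frac12|\nabla Q_r\phi|^2$ almost everywhere. With $\delta\equiv t-s$ and $g_r\equiv f_{s+\delta r}$, the Cauchy--Schwarz inequality for $\Gamma$ now gives
$$\frac d{dr}\int_Xg_rQ_r\phi\,dm\le-\frac12\int_Xg_r|\nabla Q_r\phi|^2\,dm-\delta\,\E(Q_r\phi,g_r)\le\frac{\delta^2}2F(g_r).$$
Integrating over $(0,1)$, we obtain
\begin{equation}\label{kuw}
\int_Xf_tQ_1\phi\,dm-\int_Xf_s\phi\,dm\le\frac{t-s}2[H(s)-H(t)].
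\end{equation}

For general $f$, apply this to $f^{(n)}\equiv\min\{f,n\}+1/n$. For each $r$, the functions $T_rf^{(n)}$ converge to $f_r$ almost everywhere and are bounded by $f_r+1$. By Jensen's inequality, $f_r\log f_r\in L^1$, so their entropies converge to $H(r)$ by dominated convergence. Hence \eqref{kuw} holds for $f$, and so does \eqref{diss}, by Fatou's lemma and the lower semicontinuity of $F$. Finally, \eqref{kuw} and \eqref{dual} give \eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{t2}, it suffices to show that (i) is equivalent to $\E=\Ch$.

Assume that $\E=\Ch$. By Theorem \ref{t3}, $S^2(fm)=F(f)$ for every probability density $f$. Let $\mu\in\PP^*(X)$ and $\mu_t\equiv T_t\mu$. By Lemma \ref{l41}, $H$ is nonincreasing, and for disjoint intervals $(s_i,t_i)$,
$$\sum_iW_2(\mu_{s_i},\mu_{t_i})\le\Big(H(0)\sum_i(t_i-s_i)\Big)^{1/2}.$$
So $\mu_\cdot$ is absolutely continuous on bounded intervals, and \eqref{speed} gives $|\dot\mu_r|^2\le-H'(r)$ for almost every $r$. Together with \eqref{diss}, this shows that $J_t(\mu_\cdot)\le\U(\mu)$. By \eqref{chain}, the heat flow is a gradient flow.

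Let $\nu_t=g_tm$ be any gradient flow starting from $\mu$, and put $\eta_t\equiv(\mu_t+\nu_t)/2$. Averaging couplings shows that $W_2^2$ is jointly convex. Hence $\eta_\cdot$ is absolutely continuous on bounded intervals and $|\dot\eta_r|^2\le(|\dot\mu_r|^2+|\dot\nu_r|^2)/2$. Also $S^2=F$ is convex. By \eqref{chain} and \eqref{strict},
$$\U(\mu)\le J_t(\eta_\cdot)\le\frac{J_t(\mu_\cdot)+J_t(\nu_\cdot)}2-\frac18\big\|\sqrt{f_t}-\sqrt{g_t}\big\|_2^2.$$
Since $J_t(\mu_\cdot)=J_t(\nu_\cdot)=\U(\mu)$, we get $\nu_t=\mu_t$. This proves (i).

Conversely, assume (i). Let $u\in\bd$ lie between two positive constants, with $\|u\|_2=1$. Put $f\equiv u^2$ and $\mu_t\equiv(T_tf)m$. Both inequalities in \eqref{chain} are then equalities, so $|\dot\mu_r|=S(\mu_r)$ for almost every $r$. By this and \eqref{gibbs},
$$\frac1t\int_0^tS^2(\mu_r)\,dr=\frac{\U(\mu_0)-\U(\mu_t)}t\le\int_X\frac{f-T_tf}t\log f\,dm.$$
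As $t\to0$, the right-hand side tends to $\E(f,\log f)=4\E(u)$. Since $S$ is lower semicontinuous, $S^2(\mu_0)\le4\E(u)$, and Theorem \ref{t3} gives $\Ch(u)\le\E(u)$. Adding a constant and rescaling extends this to all bounded $u\in\bd$. Truncation and the lower semicontinuity of $\Ch$ extend it to all $u\in\bd$. With Lemma \ref{l21}, we conclude that $\E=\Ch$.
\end{proof}

\section{A Newtonian form whose heat flow is not the gradient flow}\label{s5}

This section shows that the density condition in Theorem \ref{main} cannot be dropped, even when \eqref{PI} holds for all Lipschitz functions. The form below is one of the regular extensions of Brownian motion studied in \cite{ly}. That Lipschitz functions are not dense in the domains of such forms is also noted in \cite[Proposition 5.7]{aa}.

\begin{prop}\label{p5}
Let $m$ be Lebesgue measure on $X=[0,1]$. There is a regular, strongly local Dirichlet form $\E$ on $L^2(X,m)$ such that:

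(a) $d$ is the Euclidean distance, so $m$ is doubling and $\U$ is weakly $0$-displacement convex;

(b) $\E$ has the Newtonian property, and \eqref{PI} holds for all $u\in\lip(X)$;

(c) for every $u\in\bd$, the absolutely continuous part of $\Gamma(u)$ is $(\aplip u)^2m$;

(d) $\lip(X)$ is not dense in $\bd$, and both (i) and (iii) of Theorem \ref{main} fail.
\end{prop}

\begin{proof}
Let $\omega$ be the Cantor measure and $\rho\equiv m+\omega$. Let $\bd$ consist of the functions
$$u(x)=u(0)+\int_0^xh\,d\rho,\qquad h\in L^2(\rho),$$
and put $\E(u)\equiv\int_Xh^2\,d\rho$. The homeomorphism $x\mapsto\rho([0,x])$ turns $\E$ into the classical Dirichlet integral on $W^{1,2}(0,2)$, with a reference measure of full support. So $\E$ is a regular, strongly local Dirichlet form, and $\Gamma(u)=h^2\rho$.

We have $\Gamma(u)\le m$ exactly when $h=0$ $\omega$-almost everywhere and $|h|\le1$ $m$-almost everywhere, that is, when $u$ is $1$-Lipschitz for the Euclidean distance. This gives (a), the convexity being McCann's theorem \cite{mc}. For Lipschitz $u$ we have $\Gamma(u)=(u')^2m$, which gives (b). Every $u\in\bd$ has bounded variation and satisfies $u'=h$ $m$-almost everywhere, which gives (c).

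The Cantor function $c(x)=\omega([0,x])$ belongs to $\bd$, and $\Gamma(c)=\omega$. So (iii) fails. Moreover, $\E(c-v)\ge1$ for every Lipschitz $v$. Hence $\lip(X)$ is not dense, and (i) fails by Theorem \ref{main}.
\end{proof}

\begin{rem}
If (iii) is read as a statement about the absolutely continuous part of $\Gamma(u)$, then Theorem \ref{main} is unchanged, since we deduced (ii) from (iii) using only Lipschitz functions. Proposition \ref{p5} shows that this version of (iii) does not imply (i) without density.

Neither does (iii) as an identity of measures. Let $G$ be the Sierpi\'nski gasket. Ntalampekos \cite{n20,n19} proved that every continuous function on $\rr^2$ that lies in $W^{1,p}(\rr^2\setminus G)$ belongs to $W^{1,p}(\rr^2)$ when $p>2$, and that this fails for $p=2$. Let $\Omega\supset G$ be an open square of unit area and $X\equiv\overline\Omega$. Let $\E$ be the Dirichlet integral on the closure of $\mathscr C(X)\cap W^{1,2}(\Omega\setminus G)$ in $W^{1,2}(\Omega\setminus G)$. By the first result, $d$ is the Euclidean distance. Then (ii) and (iii) hold, because $G$ is a closed null set. By the second result, $\bd$ is larger than $W^{1,2}(\Omega)$, which is the closure of $\lip(X)$. So (i) fails.
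\end{rem}

\end{document}
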